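\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{rems}[subsection]{Remarks}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spec}{Spec}

\begin{document}
\title[Tangencies in positive characteristic]{Tangencies of sections
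on elliptic surfaces in positive characteristic\\
with optimal bounds and an extension to abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a section of infinite order of an elliptic surface over a
field of any characteristic $p>0$. We determine exactly when the
prime-to-$p$ multiples of $P$ are tangent to the zero section in only
finitely many fibers. In that case we bound the number of such fibers
in terms of $p$, the genus $g$ of the base, and the height $d$ of the
surface, with no hypothesis on the reduction. For $d>2g$ the bound is
optimal: over $\overline{\F}_p$, every integer between zero and the
bound occurs. For $p\ge5$ and large $d$ we find the limiting
distribution of the number of tangencies over large finite fields. We
also prove a bound for abelian varieties of any dimension.
\end{abstract}

\maketitle

\section{Introduction}
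This paper is about how often the multiples of a section of an elliptic
surface can be tangent to the zero section. In characteristic zero,
Ulmer and Urz\'ua proved that this happens in only finitely many fibers
\cite[Thm.~1.1]{UU22}, and they raised the question of positive
characteristic \cite[Rem.~1.6]{UU22}. We answer it for every
characteristic and every surface, and we find the best possible bound.

Let $k$ be an algebraically closed field of characteristic $p>0$, let
$\CC$ be a smooth, projective, connected curve of genus $g$ over $k$,
and put $K=k(\CC)$. Let $\EE\to\CC$ be a relatively minimal elliptic
surface with zero section $O$ and generic fiber $E$. Put
$\omega=O^*\Omega^1_{\EE/\CC}$ and $d=\deg\omega$. For a section $P$, set
\[T(P)=\bigcup_{p\,\nmid\,n}\{t\in\CC\mid nP\text{ is tangent to $O$ over }t\}.\]
Call $P$ \emph{degenerate} if $P\in pE(K)$, or if the pair $(E,P)$ can be
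defined over $K^p$. Finally, put
\[N=\begin{cases}
p(2g-2)+(11p-12)d&\text{if $p$ is odd,}\\
2g-2+5d&\text{if $p=2$.}\end{cases}\]

\begin{thm}\label{thm:main}
Let $P$ be a section of infinite order.
\begin{enumerate}
\item If $P$ is not degenerate, then $|T(P)|\le N$.
\item If $P$ is degenerate, then $T(P)$ is infinite, unless $\EE$ is a
product and $P$ is constant, in which case $T(P)$ is empty.
\end{enumerate}
\end{thm}

\begin{rems}\mbox{}
\begin{enumerate}
\item In characteristic zero, finiteness was also proved in
\cite{CDMZ}, for finitely generated torsion-free groups of sections.
See \cite{Ott} for abelian schemes over curves defined over
$\overline\Q$. The bound $2g-2-d+\delta$, where $\delta$ is the number
of singular fibers, is proved in \cite{UU21}.
\item The closest earlier work is that of Ulmer and Voloch \cite{UV}.
They take $p>3$ and $j(E)\notin K^p$, and they detect tangencies as
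zeroes of a $p$-descent map. When $E$ is semistable with component
groups of order prime to $p$, they obtain the bound
$p(2g-2-d)+(p-1)\delta$, which is $N$ when $\delta=12d$. They also
indicate how to treat additive fibers, and they give one example, in
characteristic $3$, where their bound is attained.
\item Our basic tool is a form of the $p$-descent of Voloch \cite{Vol}
and Broumas \cite{Bro}, expressed through jets as in Buium and Voloch
\cite{BV}. The idea of applying descent to tangencies comes from
\cite{UV}. We carry out the descent once, on the universal Weierstrass
curve, so that the reduction types play no role.
\end{enumerate}
\end{rems}

There are consequences for the divisibility sequence $D_n=O^*(nP)$.
Let $D_n'$ be the part of $D_n$ supported at those $t$ where $P(t)$ has
order exactly $n$.

\begin{thm}\label{thm:eds}
Let $P$ be a non-degenerate section of infinite order.
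\begin{enumerate}
\item There is a set $M$ of at most $N$ integers such that, for $n$ prime
to $p$, the divisor $D_n$ is reduced exactly when no element of $M$
divides $n$.
\item If $j(E)\notin K^p$, then $D'_n$ is reduced for all but finitely many
$n\ge1$, multiples of $p$ included.
\item The union of the sets $T(Q)$ over all non-degenerate sections $Q$
has at most $N(p^r-1)/(p-1)$ elements, where
$r=\dim_{\F_p}E(K)/pE(K)\le 12d+4g+1$.
\end{enumerate}
\end{thm}

The definition of $T(P)$ makes sense on the N\'eron model of any abelian
variety $A$ over $K$. Let $\delta$ be the number of places of bad
reduction of $A$. In Section~\ref{s:abelian} we define a number $w\ge0$
measuring wild ramification. It is zero if $A$ is semistable.

\begin{thm}\label{thm:abelian}
If $A$ is ordinary and $P\in A(K)$ is not in $pA(K^{sep})$, then
\[|T(P)|\le p^{\dim A}(2g-2+\delta+w).\]
\end{thm}

This follows from Theorem~\ref{thm:abelian+}, which allows non-ordinary
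$A$ and contains the bound of \cite{UV} quoted above.

We turn to optimality. Let $L$ be a line bundle of degree $d$ on $\CC$,
and let
\[X=H^0(\CC,L\oplus L^2\oplus L^3\oplus L^4).\]
To $a=(a_1,a_2,a_3,a_4)\in X$ we attach the curve and point
\begin{equation}\label{eq:family}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x,\qquad P_a=(0,0).
\end{equation}

\begin{thm}\label{thm:sharp}
Suppose that $k=\overline\F_p$ and $d\ge2g+1$. For each integer $m$ with
$0\le m\le N$, there is a Zariski dense set of $a\in X$ such that all
singular fibers of \eqref{eq:family} have type $I_1$, the section $P_a$
is non-degenerate of infinite order, and $|T(P_a)|=m$.
\end{thm}

Thus over $\mathbb P^1$ the bound in Theorem~\ref{thm:main} is attained
for every $p$ and every $d\ge1$. The case $m=0$ gives surfaces without
tangencies over finite fields, which are not covered by
\cite[Thms.~1.7, 1.8]{UU22}. Our last result shows that the typical
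surface over a finite field is near the other extreme.

\begin{thm}\label{thm:law}
Suppose that $p\ge5$, that $d\ge2g+6$, and that $\CC$ and $L$ are defined
over $\F_{q_0}$. Put $\theta=1-p/(p^2-1)$. As $q\to\infty$ through powers
of $q_0$, the proportion of $a\in X(\F_q)$ with $|T(P_a)|=m$ tends to
\[\binom{m+\theta-1}{m}\binom{N-m-\theta}{N-m}\qquad(0\le m\le N).\]
\end{thm}

This distribution has mean $\theta N$. Its mass at $m=N$ is
$\prod_{i=1}^N(1-(1-\theta)/i)$, which tends to $1$ as $p\to\infty$ with
$g$ and $d$ fixed.

\begin{rem}
We do not claim that Theorem~\ref{thm:main} is optimal when $d\le2g$, or
that Theorem~\ref{thm:abelian} is optimal.
\end{rem}

\subsection{Plan of the paper}
Section~\ref{s:prelims} attaches a differential form to each way of
dividing a point by $p$. We use it to prove Theorems~\ref{thm:main} and
\ref{thm:eds} in Section~\ref{s:proof} and Theorem~\ref{thm:abelian} in
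Section~\ref{s:abelian}. Section~\ref{s:moduli} studies the form on a
moduli space. Theorems~\ref{thm:sharp} and \ref{thm:law} are then proved
in Sections~\ref{s:sharp} and \ref{s:law}.

\section{Preliminaries on division by $p$}\label{s:prelims}

\subsection{The form $\eta$}\label{ss:eta}
Let $B$ be a $k$-algebra and $G$ a smooth commutative group scheme over
$B$, with Frobenius $F:G\to G^{(p)}$ and Verschiebung $V:G^{(p)}\to G$.
Given a $B$-algebra $B'$, put $I=\Omega^1_{B/k}\otimes_BB'$ and
$D=B'\oplus I$, with $I^2=0$. We make $D$ a $B$-algebra by
$b\mapsto b+db$. There is an exact sequence
\[0\to\Lie(G)\otimes_BI\to G(D)\to G(B')\to0,\]
whose first term is killed by $p$.

Write $P^\sharp\in G(D)$ for the image of $P\in G(B)$. Since $d$ kills
$p$-th powers, the inclusion $B'\subset D$ gives each $S\in G^{(p)}(B')$
a canonical lift $S^\flat\in G^{(p)}(D)$. When $V(S)=P$, we define
\[\eta(P,S)=P^\sharp-V(S^\flat)\in\Lie(G)\otimes_B\Omega^1_{B/k}\otimes_BB'.\]
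If $S=F(R)$ with $R\in G(B')$, so that $pR=P$, we also write $\eta(P,R)$.
In this case $S^\flat=F(\tilde R)$ for every lift $\tilde R\in G(D)$ of
$R$, and so
\begin{equation}\label{eq:eta}
\eta(P,R)=P^\sharp-p\tilde R.
\end{equation}
If $B'$ is a perfect field, each $S$ is $F(R)$ for a unique $R$. The
following properties are read off from the definitions.
\begin{enumerate}
\item[(a)] The form $\eta$ is additive in the pair $(P,S)$. It is
compatible with homomorphisms of groups and with change of $B$ and $B'$.
\item[(b)] If $R\in G(B)$, then $\eta(pR,R)=0$.
\item[(c)] If $G$ is defined over a subring of $B$ killed by $d$, then
$\eta(P,S)$ is the pull-back by $P$ of the invariant $\Lie(G)$-valued
$1$-form. For $G=\mathbb G_m$ and $P=u$, it is $du/u$.
\item[(d)] If $S\in G^{(p)}(B)$, then $\eta(V(S),S)=V(S^\sharp-S^\flat)$.
If $S$ has coordinates $\sigma_i$ in the Frobenius twist of an affine
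chart of $G$, then $S^\sharp$ and $S^\flat$ have coordinates
$\sigma_i+d\sigma_i$ and $\sigma_i$.
\item[(e)] Suppose that $B$ and $B'$ are complete local rings and that
$P$ and $S$ lie in the formal groups, with coordinate vectors $\xi$ and
$\sigma$. Let $V$ be given by the power series $\Phi$. Up to an
invertible matrix, $\eta(P,S)$ is $d\xi-(d\Phi)(\sigma)$, where $d\Phi$
is obtained by differentiating the coefficients of $\Phi$.
\end{enumerate}

\begin{lemma}\label{lemma:criterion}
Take $B=k[[z]]$ and $B'=k$. Then $nP\equiv O\pmod{z^2}$ for some $n$
prime to $p$ if and only if $\eta(P,R)=0$ for some $R\in G(k)$ of finite
order prime to $p$ with $pR=P(0)$.
\end{lemma}

\begin{proof}
Here $D=B/z^2$. If $nP^\sharp=0$, choose $c$ with $pc\equiv1\pmod n$ and
take $\tilde R=cP^\sharp$. Conversely, if $P^\sharp=p\tilde R$ and
$nR=0$, then $n\tilde R$ is killed by $p$, so $nP^\sharp=0$.
\end{proof}

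\begin{lemma}\label{lemma:nonzero}
Take $B=K$ and $B'=\overline K$.
\begin{enumerate}
\item On an ordinary abelian variety, $\eta(P,R)=0$ if and only if $R$ is
defined over $K^{sep}$.
\item A point $P\in E(K)$ is degenerate if and only if $\eta(P,R)=0$ for
some $R$.
\item If $j(E)\notin K^p$, then $\eta(O,R)\ne0$ for every $R$ of order $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may replace $B$ by $K^{sep}$. Since $V$ is \'etale, $S=F(R)$ is
defined over $K^{sep}$. By (d), $\eta$ vanishes exactly when the
coordinates of $S$ are killed by $d$, that is, are $p$-th powers in
$K^{sep}$. These coordinates are the $p$-th powers of those of $R$.

(2) and (3). If $P$ is degenerate, apply (b) or (c). For the converse,
suppose first that $j(E)\in K^p$. Then $E$ is a separable twist of a
curve defined over $K^p$. The twist descends, because $K/K^p$ is purely
inseparable and the automorphism scheme is \'etale. By (c), $\eta(P,R)=0$
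then forces the coordinates of $P$ to lie in $K^p$.

Now suppose that $j(E)\notin K^p$, so that $E$ is ordinary. A point of
order $p$ in $E(K^{sep})$ would make $E$ the Frobenius twist of its
quotient by that point, giving $j(E)\in K\cap(K^{sep})^p=K^p$. So there
is no such point, and (1) gives (3). If $\eta(P,R)=0$, then $R$ is the
only solution of $pR=P$ in $E(K^{sep})$, and therefore $R\in E(K)$.
\end{proof}

\begin{lemma}\label{lemma:log}
Let $\KK=k((\varpi))$, with ring of integers $\OO$, and let $A$ be a
semistable abelian variety over $\KK$ with N\'eron model $\mathcal A$. If
$P\in A(\KK)$ and $pR=P$, then
\[\eta(P,R)\in\Lie(\mathcal A)\otimes_\OO\overline\OO\,\frac{d\varpi}{\varpi},\]
where $\overline\OO$ is the ring of integers of $\overline\KK$. If $A$ is
the Tate curve with parameter $q$ and $P$ is the class of
$u\in\KK^\times$, then the $p$ forms $\eta(P,R)$ are
\begin{equation}\label{eq:tate}
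\frac{du}u+i\,\frac{dq}q,\qquad i\in\F_p.
\end{equation}
\end{lemma}

\begin{proof}
By Raynaud's uniformization \cite[\S1]{BL}, $A^{an}=G^{an}/\Lambda$. Here
$G$ is an extension of an abelian scheme over $\OO$ by a split torus,
$\Lambda\subset G(\KK)$ is a lattice, $G(\KK)\to A(\KK)$ is onto, and
$\Lie(G)=\Lie(\mathcal A)$. Lift $R$ to $R'\in G(\overline\KK)$. Then
$P'=pR'$ lies in $G(\KK)$. If $B'$ is a finite extension of $\KK$, then
$D$ is a finite $\KK$-algebra, so the uniformization acts on $D$-valued
points. Hence $\eta(P,R)=\eta(P',R')$ by \eqref{eq:eta}.

Write $P'=\lambda(\varpi)+P_0$, with $\lambda$ a cocharacter of the torus
and $P_0\in G(\OO)$. Since $G(\overline\KK)/G(\overline\OO)$ is torsion
free, $R_0=R'-\lambda(\varpi^{1/p})$ lies in $G(\overline\OO)$. Thus
$\eta(P',R')=\lambda\otimes d\varpi/\varpi+\eta(P_0,R_0)$, and the last
term is integral. For the Tate curve, $P'$ runs through the $uq^i$, and
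(c) applies.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:eds}}\label{s:proof}

\subsection{A symmetric differential on the universal cubic}
Let $\WW\to\A^5=\spec k[a_1,a_2,a_3,a_4,a_6]$ be the universal projective
Weierstrass cubic, with discriminant $\Delta$. The total space $\WW$ is
smooth, since the affine equation is linear in $a_6$. The divisor
$\Delta=0$ in $\WW$ is irreducible, and its general point lies on a nodal
fiber. It is reduced, because $\Delta$ has a simple zero on the Tate
curve with $q=z$.

Where $\Delta\ne0$, the variety $\WW$ carries an elliptic curve with a
tautological point $P$. We trivialize its Lie algebra using
$dx/(2y+a_1x+a_3)$. The solutions of $V(S)=P$ form a finite flat cover of
degree $p$, and $\eta$ is a section of the pull-back of $\Omega^1_\WW$ to
this cover. Its norm $\Nm(\eta)$ is a section of $\Sym^p\Omega^1_\WW$ over
$\Delta\neq0$. Put
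\[\Theta=\Delta^{p-1}\Nm(\eta).\]

\begin{prop}\label{prop:Theta}
The form $\Theta$ is regular on $\WW$ and is not divisible by $\Delta$. If
$f$ is a local equation of the zero section, then $\Theta$ lies in the
ideal $(f,df)$ of $\Sym\Omega^1_\WW$.
\end{prop}

\begin{proof}
The order of the pole of $\Nm(\eta)$ along $\Delta=0$ can be computed on
an arc $\spec k[[z]]\to\WW$ through a general point of that divisor, in a
general direction. Over such an arc we have a minimal model of a Tate
curve whose parameter $q$ is a uniformizer, and $P$ is the class of a
unit $u$. By \eqref{eq:tate}, $\Nm(\eta)$ pulls back to a unit times
\[\frac{du}u\prod_{i\ne0}\Bigl(\frac{du}u+i\frac{dq}q\Bigr).\]
The pole has order at most $p-1$. So $\Theta$ is regular in codimension
one, and hence everywhere. For $q=z$ and $u=1+z$, the pull-back of
$\Theta$ does not vanish at $z=0$, so $\Delta$ does not divide $\Theta$.

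On the zero section we have $\eta(O,O)=0$. Therefore $\Theta$ restricts to
zero there as a symmetric differential, which is the last assertion.
\end{proof}

For the rest of the paper, let $\kappa=1$ if $p$ is odd and $\kappa=2$ if
$p=2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Locally on $\CC$, a minimal Weierstrass equation and the section $P$
define a morphism to $\WW$. The pull-back of $\Theta$ is regular, and at
the generic point it equals $\Delta^{p-1}\prod_S\eta(P,S)$, the $S$ being
counted with multiplicity. This expression is intrinsic if $\Delta$ is
viewed in $\omega^{12}$ and $\eta$ in $\Omega^1_\CC\otimes\omega^{-1}$. We
obtain a section
\[\Theta_P\in H^0\bigl(\CC,(\Omega^1_\CC)^{\otimes p}\otimes\omega^{11p-12}\bigr)\]
of a line bundle of degree $\kappa N$. By Lemma~\ref{lemma:nonzero},
$\Theta_P\ne0$ if and only if $P$ is not degenerate. By (a) and (b),
\begin{equation}\label{eq:linear}
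\Theta_{nP+pQ}=n^p\,\Theta_P\qquad(p\nmid n,\ Q\in E(K)).
\end{equation}

Let $t\in T(P)$, let $z$ be a uniformizer at $t$, and let $nP$ be tangent
to $O$ over $t$, with $p\nmid n$. The pull-back of $f$ by $nP$ is
divisible by $z^2$, so that of $df$ is divisible by $z^\kappa$. By
Proposition~\ref{prop:Theta} and \eqref{eq:linear}, $\Theta_P$ vanishes to
order at least $\kappa$ at $t$. Hence $|T(P)|\le N$.

(2) The constant case is clear, so exclude it. Then $(nP).O\to\infty$,
because $P$ has positive height \cite[\S2]{UU22}. For $p\nmid n$,
multiplication by $n$ is \'etale. So at a given $t$, the local
intersection number $(nP.O)_t$ takes at most one non-zero value as $n$
runs through the integers prime to $p$. It follows that these multiples
$nP$ meet $O$ over infinitely many $t$.

If $(E,P)$ is defined over $K^p$, then at almost all of these $t$ the
intersection number is the order of $(x/y)(nP)\in K^p$, so it is at least
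$p$. If $P=pQ$, apply the preceding paragraph to $Q$. Wherever $nQ$ meets
$O$, the section $nP=p(nQ)$ meets $O$ to order at least $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eds}]
(1) Let $M$ be the set of orders of $P(t)$ for $t\in T(P)$, and use the
observation on local intersection numbers just made.

(2) It suffices to show that there are finitely many $t$ of good
reduction such that $P(t)$ has order $n$ divisible by $p$ and $nP$ is
tangent to $O$ over $t$. At such a $t$, the point $R=(n/p)P(t)$ has order
$p$, so the fiber is ordinary. Taking $\tilde R=(n/p)P^\sharp$ in
\eqref{eq:eta} gives $\eta(O,R)=0$. Thus $t$ is a zero of
$\prod_{S\ne O}\eta(O,S)$. This product is a regular section of a line
bundle on the ordinary locus of $\CC$, and it is non-zero by
Lemma~\ref{lemma:nonzero}(3).

(3) The set $T(Q)$ is contained in the set of zeroes of $\Theta_Q$ of
order at least $\kappa$. By \eqref{eq:linear}, the latter set depends only
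on the line spanned by $Q$ in $E(K)/pE(K)$. Modulo the divisible group of
constant sections when $\EE$ is a product, $E(K)$ is finitely generated
of rank at most $b_2(\EE)-2\le12d+4g$, and its $p$-torsion is cyclic. This
bounds $r$.
\end{proof}

\section{Abelian varieties}\label{s:abelian}
Let $A/K$ be an abelian variety of dimension $\gamma$ with N\'eron model
$\mathcal A$. For $P\in A(K)$, let $T(P)$ be the set of $t$ such that the
image of $P$ in $\mathcal A(\OO_t/\mathfrak m_t^2)$ has finite order prime
to $p$. Let $\Sigma$ be the reduced divisor of bad places, of degree
$\delta$.

For each $t$, choose a finite separable extension $\KK_t$ of the
completion $K_t$ over which $A$ is semistable, taking $\KK_t=K_t$ when
possible. If it has degree $e_t$ and different exponent $\mathfrak d_t$,
put
\[w_t=(\mathfrak d_t-e_t+1)/e_t,\qquad w=\sum_tw_t.\]
Note that $w_t=0$ if the extension is tame.

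For a finite cover $Z\to\CC$ of smooth curves over which $A$ is
semistable, let $\LL_Z$ be the Lie algebra of the N\'eron model over $Z$.
Its formation commutes with further base change. Let $\mu$ be the
supremum of $\deg(\mathcal N)/\deg(Z/\CC)$ over all such $Z$ and all
invertible subsheaves $\mathcal N\subset\LL_Z$. It is finite, since a
vector bundle embeds in a sum of line bundles.

If $A$ is ordinary, then $V$ gives an injection $\LL_Z^{(p)}\to\LL_Z$, so
$\mathcal N^p$ embeds whenever $\mathcal N$ does. Thus $p\mu\le\mu$, that
is, $\mu\le0$; compare \cite{Ros}. By Lemma~\ref{lemma:nonzero}(1),
Theorem~\ref{thm:abelian} is therefore a consequence of the following
result.

\begin{thm}\label{thm:abelian+}
Suppose that $\eta(P,R)\ne0$ for all $R\in A(\overline K)$ with $pR=P$.
Then
\[|T(P)|\le p^\gamma(2g-2+\delta+w+\mu).\]
If $\gamma=1$, and $\delta_1$ is the number of fibers of type $I_b$ with
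$p\nmid b$, then
\[|T(P)|\le p\Bigl(2g-2+\delta+w-\frac{\deg j}{12}\Bigr)-\delta_1.\]
\end{thm}

\begin{proof}
Choose $Z\to\CC$ as above such that all the $R$ are rational over $k(Z)$.
We count $R$ with the multiplicity of $F(R)$ in $V^{-1}(P)$, so there are
$p^\gamma$ of them. Let $y\in Z$ lie over $t$, with ramification index
$e_y$. Scale the valuation $v$ at $y$ so that $v(z)=1$ for a uniformizer
$z$ at $t$. Let $o_y(R)$ be the valuation of $\eta(P,R)$ as a rational
section of $\LL_Z\otimes\Omega^1_\CC(\Sigma)$. This section spans a line
subbundle, so
\[\frac1{\deg(Z/\CC)}\sum_ye_y\,o_y(R)\le2g-2+\delta+\mu.\]
Also $\sum_{y|t}e_y=\deg(Z/\CC)$. For the first bound it thus suffices to
prove that $o_y(R)+w_t\ge0$ always, and that
\begin{equation}\label{eq:gain}
\sum_R\bigl(o_y(R)+w_t\bigr)\ge1\qquad\text{if }t\in T(P).
\end{equation}

\smallskip\noindent\textbf{An arbitrary place:}
At a good place, $R$ is integral, so $o_y(R)\ge0$. At a bad place, let
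$\varpi$ be a uniformizer of $\KK_t$. The ratio of $d\varpi/\varpi$ to
$dz/z$ has valuation $-w_t$, so Lemma~\ref{lemma:log} gives
$o_y(R)\ge-w_t$.

\smallskip\noindent\textbf{A place of tangency:}
Replacing $P$ by a multiple prime to $p$ only permutes the numbers
$o_y(R)$, so we may assume that $P\equiv O\pmod{z^2}$. By the N\'eron
property, $P$ lies in the formal group of the semistable model over the
ring of integers $\OO$ of $\KK_t$. Its coordinate vector $\xi\ne0$
satisfies $v(\xi)\ge2$, where the valuation of a vector is the least
valuation of an entry.

Let $\Phi$ be as in (e). The formal group has finite height, so
$\mathcal B=\OO[[\sigma]]/(\Phi(\sigma)-\xi)$ is finite and free over
$\OO$. Its spectrum is open and closed in $V^{-1}(P)$. Let $\ell$ be a
general $k$-linear form, so that $v(\ell(\sigma))=v(\sigma)$ at each
solution $\sigma$. Setting $\sigma=0$ gives a surjection
$\mathcal B/\ell\mathcal B\to\OO/(\xi)$. Hence, counting solutions with
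multiplicity,
\[\sum_\sigma v(\sigma)=v\bigl(\Nm_{\mathcal B/\OO}\ell\bigr)\ge v(\xi)\ge2.\]
Since $d\Phi$ has integral coefficients and no constant term, (e) gives
$o_y(R)+w_t\ge\min(1,v(\sigma))$ for the point $R$ corresponding to
$\sigma$. This proves \eqref{eq:gain}.

\smallskip\noindent\textbf{The case $\gamma=1$:}
Here $\mu=-\deg(j)/12$. At a fiber of type $I_b$ with $p\nmid b$, one of
the forms \eqref{eq:tate} has residue zero, and so has $o_y\ge1$. If
$t\in T(P)$, we may take $u\equiv1\pmod{z^2}$, and then $du/u$ has
$o_y\ge2$. So each such fiber contributes one more than we counted above.
\end{proof}

\section{Interlude on moduli of ordinary curves with a point}\label{s:moduli}
Let $\MM=\spec k[a_1,a_2,a_3,a_4]$, with the curve and point
\eqref{eq:family}. Translating the tautological point to the origin
identifies the affine part of $\WW$ with $\MM\times\A^2$. By (a), $\Theta$
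is pulled back from $\MM$. We regard it as a function on the tangent
bundle $T\MM$.

Let $\MM^0\subset\MM$ be the open set where the curve is smooth and
ordinary and $b_2=a_1^2+4a_2\ne0$. (For $p\le3$, the last condition
follows from the others.) Let $\MM^1\to\MM^0$ be the \'etale cover of
degree $p$ parameterizing solutions of $V(S)=P$. For $S\in\MM^1(k)$ over
$a$, the form $\eta$ gives a linear function $\eta_S$ on $T_a\MM$.

\begin{lemma}\label{lemma:gauge}\mbox{}
\begin{enumerate}
\item Let $a\in\MM^0(k[z]/z^n)$, and let $a_1',a_2'$ be congruent to
$a_1,a_2$ modulo $z$. There is a change of coordinates, trivial modulo $z$
and fixing the origin, which replaces $a_1,a_2$ by $a_1',a_2'$.
\item Each $\eta_S$ is non-zero on the span of $\partial/\partial a_3$ and
$\partial/\partial a_4$.
\item The zeroes of $\Theta$ lying over $\MM\setminus\MM^0$ have codimension
at least $2$ in $T\MM$.
\end{enumerate}
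\end{lemma}

\begin{proof}
For (1) we must solve $ua_1'=a_1+2s$ and $u^2a_2'=a_2-sa_1-s^2$. The
Jacobian determinant at $(u,s)=(1,0)$ is $b_2$ modulo $z$, so Hensel's
lemma applies.

At any point with $\Delta\ne0$, take a tangent vector along which the
curve is constant and the point moves. By (c), all the forms $\eta$ are
non-zero on it. Together with (1), this gives (2). It also shows that
$\Theta$ does not vanish on any whole tangent space with $\Delta\ne0$.
Since $\Delta$ does not divide $\Theta$, we get (3).
\end{proof}

\begin{lemma}\label{lemma:order}
For $a\in\MM^0(k[[z]])$, any of the $p$ forms $\eta(P,S)$ which vanishes at
$z=0$ does so to order at least $\kappa$. There is an $a$ for which
$a^*\Theta$ vanishes to order exactly $\kappa$.
\end{lemma}

\begin{proof}
As $V$ is \'etale, each $S$ is defined over $k[[z]]$. By (d), the order of
$\eta(P,S)$ is the least order of the differential of a coordinate of $S$.
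For $p=2$, such orders are even. This proves the first claim.

For the second, take a curve over $k(j)$ with invariant $j$ and complete
at a general place. By Lemma~\ref{lemma:nonzero}(3), we get an ordinary
curve over $k[[z]]$ on which $\eta(O,S')$ is a unit for all non-zero
$S'\in\ker V$. Choose $S$ with $x(S)=x_0+z^{\kappa+1}$, where $x_0\in k$ is
general, and put $P=V(S)$. This gives a point of $\MM^0(k[[z]])$. The form
$\eta(P,S)$ has order $\kappa$, and the others,
$\eta(P,S)+\eta(O,S')$, are units.
\end{proof}

\subsection{Monodromy}
For a geometric point $S$ of $\MM^1$, let $Y$ be the set of sequences
$S_1=S,S_2,\dots$ with $S_n\in E^{(p^n)}$ and $V(S_{n+1})=S_n$. It is a
torsor under a free $\Z_p$-module of rank one. So $\pi_1(\MM^1)$ acts on it
through the affine group $\Aff=\Z_p\rtimes\Z_p^\times$.

We will use Igusa's theorem \cite[Ch.~12]{KM} in the following form.
There are elliptic curves over $k[[z]]$ whose Hasse invariant has a simple
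zero. For any such curve, the Galois group of $k((z))$ acts on
$\varprojlim\ker V^n$ through all of $\Z_p^\times$.

\begin{lemma}\label{lemma:monodromy}
The variety $\MM^1$ is irreducible, and $\pi_1(\MM^1)\to\Aff$ is
surjective. At a point $S=F(R)$ of $\MM^1$ over a finite field, Frobenius
has a fixed point in $Y$ if and only if $R$ has order prime to $p$.
\end{lemma}

\begin{proof}
Fix an ordinary curve $E_0$ over $k$ and let the point vary. This maps an
open subset of $E_0$ to $\MM^0$, and our covers pull back to the connected
covers $V^n:E_0^{(p^n)}\to E_0$. So the smooth variety $\MM^1$ is
connected, and the monodromy contains all translations. A curve as in
Igusa's theorem, with a general $S$, gives a $k((z))$-point of $\MM^1$, so
all linear parts occur.

Over a finite field $\F$, the map $F$ is bijective on rational points.
Hence Frobenius has a fixed point exactly when $R\in p^nE(\F)$ for all $n$,
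that is, when $R$ has order prime to $p$.
\end{proof}

\section{Surfaces with a prescribed number of tangencies}\label{s:sharp}
In this section $k=\overline\F_p$ and $d\ge2g+1$, so $N\ge2$. By
Riemann--Roch, each $a_i$ can be prescribed on any subscheme of length $2$
of $\CC$, and $a_3$ and $a_4$ can be prescribed on any subscheme of length
$4$. Fix a dense open $\CC^0\subset\CC$ and trivializations of $L$ and
$\Omega^1_\CC$ on it, so that each $a\in X$ gives a morphism
$\CC^0\to\MM$. For $a\in X$, let $\Theta_a$ be the pull-back of $\Theta$. It
is a global section of $(\Omega^1_\CC)^{\otimes p}\otimes L^{11p-12}$. Put
\[W=\{(a,t,S)\in X\times\CC^0\times\MM^1\mid
S\text{ lies over }a(t),\ \eta_S(a'(t))=0\}.\]
Let $W_2\subset W\times_XW$ be the open set where $t_1\ne t_2$.

For fixed $(t_1,t_2,S_1,S_2)$, membership in $W_2$ imposes ten
affine-linear conditions on $a$. They are independent: we may first choose
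$a_1$ and $a_2$ with given values at $t_1$ and $t_2$, then choose $a_3$ and
$a_4$ with given values and derivatives, and apply
Lemma~\ref{lemma:gauge}(2). Hence
\begin{equation}\label{eq:bundle}
W_2\to\bigl((\CC^0)^2\setminus\text{diagonal}\bigr)\times\MM^1\times\MM^1
\end{equation}
is a bundle of affine spaces, and $W_2$ is smooth and irreducible of
dimension $\dim X$. In the same way, $W$ is smooth and irreducible of
dimension $\dim X$.

\begin{prop}\label{prop:general}
There is a dense open $U\subset X$ such that, for $a\in U$:
\begin{enumerate}
\item all singular fibers have type $I_1$, and $P_a$ is non-degenerate of
infinite order;
\item $\Theta_a$ has exactly $N$ zeroes $t_1,\dots,t_N$, and the fiber of
$W$ over $a$ consists of one point $(a,t_i,F(R_i))$ for each $i$;
\item $T(P_a)=\{t_i\mid R_i\text{ has order prime to }p\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $t\in\CC$, taking the $1$-jet at $t$ is a linear surjection
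$X\to T\MM$. The locus $\Delta=d\Delta=0$ and the locus in
Lemma~\ref{lemma:gauge}(3) have codimension at least $2$, so a general $a$
avoids them at every $t$. Also, a general $\Theta_a$ has no zero on the
finite set $\CC\setminus\CC^0$.

For such an $a$, the discriminant has simple zeroes. So the singular
fibers have type $I_1$, we have $\omega=L$, and
$\Theta_{P_a}=\Theta_a\ne0$. As $P_a$ is disjoint from $O$ and the fibers
are irreducible, $P_a$ has height $2d>0$. This proves (1), and it shows
that every zero of $\Theta_a$ lies under a point of $W$.

By Lemma~\ref{lemma:gauge}(1), the example of Lemma~\ref{lemma:order} is
isomorphic modulo $z^4$ to the expansion of some $a\in X$ at a point of
$\CC^0$. This determines $\Theta_a$ modulo $z^3$, up to a unit. So the
closed subset of $W$ where $\Theta_a$ has order greater than $\kappa$ at $t$
is proper. It has dimension less than $\dim X$, and a general $a$ is not in
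its image. Then all zeroes of $\Theta_a$ have order $\kappa$, so there are
$N$ of them. By Lemma~\ref{lemma:order}, only one of the $p$ forms $\eta$
vanishes at each. This proves (2).

Finally, $T(P_a)$ consists of zeroes of $\Theta_a$, so (3) follows from
Lemma~\ref{lemma:criterion}.
\end{proof}

It remains to control the orders of the $R_i$ simultaneously. We use
Kummer theory and the Chebotarev theorem, as Pink \cite{Pink} and Perucca
\cite{Per} do for reductions of points over number fields.

\begin{lemma}\label{lemma:group}
Let $\Gamma\subset\Aff^N$ be a closed subgroup whose projection to every
pair of factors is open, and let $0\le m\le N$. There is a non-empty open
subset of $\Gamma$ whose elements have a fixed point in exactly $m$ of the
$N$ copies of $\Z_p$.
\end{lemma}

\begin{proof}
Let $\chi_1,\dots,\chi_N:\Gamma\to\Z_p^\times$ be the linear parts. They are
pairwise distinct and have open image. The $\Z_p$-module $\Gamma_0$ of
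translations in $\Gamma$ contains the commutators, so it projects
non-trivially to each factor. It is stable under conjugation, which acts
through the distinct characters $\chi_i$. Hence
$\Gamma_0\otimes\Q_p=\Q_p^N$, and $\Gamma_0\supset p^c\Z_p^N$ for some $c$.

Outside a subset of $\Gamma$ of Haar measure zero, no $\chi_i$ is a root of
unity. A suitable power of such an element is the identity modulo
$p^{c+1}$, and has linear parts $u_i\ne1$. Composing it with an element of
$\Gamma_0$, we obtain an element which acts as $x\mapsto u_ix$ for $i\le m$
and as $x\mapsto u_ix+p^c$ for $i>m$.

A map $x\mapsto ux+b$ has a fixed point if and only if $u-1$ divides $b$,
and this condition is locally constant where $u\ne1$. So a neighborhood of
our element has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The extension $k(W)/k(X)$ has separable degree $N$. Passing to a normal
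closure and shrinking, we find a smooth irreducible variety $U'$,
quasi-finite and dominant over $U$, and morphisms
$f_1,\dots,f_N:U'\to W$ which enumerate the fibers of $W\to X$.

For $i\ne j$, the map $(f_i,f_j):U'\to W_2$ is dominant, since its image
has dimension $\dim X$. By \eqref{eq:bundle}, so is the induced map
$U'\to\MM^1\times\MM^1$. A dominant morphism of normal varieties has open
image on fundamental groups. Descend everything to a finite field, and let
$\Gamma\subset\prod_i\Aff(Y_i)$ be the arithmetic monodromy group of the $N$
torsors over $U'$. By Lemma~\ref{lemma:monodromy}, $\Gamma$ satisfies the
hypothesis of Lemma~\ref{lemma:group}.

By the Chebotarev theorem \cite{Serre}, the Frobenius classes of the closed
points of any dense open subset of $U'$ are dense in $\Gamma$. So there is
a Zariski dense set of closed points whose Frobenius has a fixed point in
exactly $m$ of the $Y_i$. At these points $|T(P_a)|=m$, by
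Lemma~\ref{lemma:monodromy} and Proposition~\ref{prop:general}.
\end{proof}

\section{Application to surfaces over large finite fields}\label{s:law}
Now let $p\ge5$ and $d\ge2g+6$. We may take $\CC^0$ and $U$ to be defined
over $\F_{q_0}$. The zeroes of $\Theta_a$ are simple for $a\in U$, so $W$ is
finite \'etale of degree $N$ over $U$. The fundamental group of $U$ acts on
$Y_1\sqcup\dots\sqcup Y_N$ through the wreath product
$\Aff\wr\,\mathfrak S_N$.

\begin{prop}\label{prop:full}
The geometric monodromy group $\Gamma$ of this action is all of
$\Aff\wr\,\mathfrak S_N$.
\end{prop}

\begin{proof}
Since $W_2$ is irreducible, $\Gamma$ is doubly transitive on the zeroes. By
\eqref{eq:bundle} and Lemma~\ref{lemma:monodromy}, the stabilizer of two
zeroes maps onto $\Aff\times\Aff$. We obtain further elements from local
monodromy.

Call an arc $a_0\in\MM(k[[z]])$ a \emph{fold} if $a_0^*\Theta$ vanishes to
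order exactly $2$, and the function $\Theta$ on $T\MM$ has non-zero
differential at the $1$-jet of $a_0$. Given a fold, fix $t_0\in\CC^0$, and
take $a\in X$ general among those which agree with $a_0$ modulo $z^4$ at
$t_0$. Since $d\ge2g+6$, such sections realize every $2$-jet at any other
point.

The $2$-jets over $\MM^0$ at which $\Theta$ vanishes form an irreducible
hypersurface, and by Lemma~\ref{lemma:order} its general member gives a
simple zero. Combining this with Lemma~\ref{lemma:gauge}(3), we see that
the other zeroes of $\Theta_a$ are simple, lie in $\CC^0$, and map to
$\MM^0$.

Move $a$ along a general line, with parameter $s$. Near $t_0$, the zero
scheme of $\Theta$ has equation $s=(\text{unit})z^2$, so it is a ramified
double cover $\spec k[[z]]\to\spec k[[s]]$. The Galois group of $k((s))$
therefore exchanges two of the torsors, say $Y_1$ and $Y_2$, and acts
trivially on the others. We use two folds.

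\smallskip\noindent\textbf{An ordinary fold:}
In the proof of Lemma~\ref{lemma:order}, take $x(S)=x_0+\epsilon z+z^3$
instead. Then $\eta(P,S)$ is a unit times $\epsilon+3z^2$, and the other
forms are units. So $\epsilon=0$ gives a fold. The double cover above maps
to $\MM^1$, so the local monodromy is an involution $\tau$ exchanging $Y_1$
and $Y_2$. In particular, $\Gamma$ maps onto $\mathfrak S_N$.

Identify $Y_1$ with $Y_2$ by $\tau$. Given $h\in\Aff$, choose an element of
$\Gamma$ acting on $Y_1$ and $Y_2$ by $(h,1)$. Its commutator with $\tau$ is
$(h,h^{-1},1,\dots,1)$. There are such elements for every pair of indices.
The commutators of those for $\{1,2\}$ with those for $\{1,3\}$ give all
translations of $Y_1$, since $p$ is odd.

Let $\Pi:\Aff\wr\,\mathfrak S_N\to\Z_p^\times$ be the product of the linear
parts. The elements just found and the conjugates of $\tau$ generate
$\ker\Pi$. It remains to show that $\Pi(\Gamma)=\Z_p^\times$.

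\smallskip\noindent\textbf{A supersingular fold:}
Take a curve over $k[[z]]$ with Hasse invariant $z$. On its formal group,
$V$ is a series $\Phi(\sigma)=z\sigma+\cdots$ whose reduction modulo $z$ is a
series in $\sigma^p$ of order $p$. Let $P$ be the formal point with
coordinate $\xi=\epsilon+z^2$. By (e), $\eta$ is a unit times
$2z-\sigma+O(\sigma^2)$.

For $\epsilon=0$, the equation $\Phi(\sigma)=\xi$ has one root $z+O(z^2)$
and $p-1$ roots of valuation $1/(p-1)$. So $\Theta$ has order $2$. For $z=0$,
the form $\eta$ is a uniformizer of $k[[\sigma]]$, and its norm is a
uniformizer of $k[[\epsilon]]$. Adding to $P$ a point $pQ$ disjoint from $O$
does not change $\Theta$, and it gives a fold in $\MM$ at $\epsilon=0$.

On the resulting double cover $\spec k[[z]]$, the Hasse invariant has a
simple zero. Let $\chi$ be the character of the Galois group of $k((z))$ in
Igusa's theorem. On the Galois group of $k((s))$, the character $\Pi$ is the
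corestriction of $\chi$. It suffices to show that it maps onto both factors
of $(\Z/p^2)^\times=\F_p^\times\times\Z/p$. We use that corestriction is the
norm on Kummer classes and the trace on Artin--Schreier classes.

The $\F_p^\times$-part of $\chi$ is the Kummer class of an element whose
order at $z=0$ is prime to $p-1$. Its norm has the same order at $s=0$. So
$\Pi$ maps onto $\F_p^\times$.

The $\Z/p$-part of $\chi$ is the Artin--Schreier class of an element $f$
with a pole of some order $b$ prime to $p$. To find $b$, let $\Phi$ now
denote $V$ on the double cover. The fields cut out by $\chi$ modulo $p$ and
$p^2$ are generated by uniformizers $\sigma_1$ and $\sigma_2$ satisfying
\[\Phi(\sigma_1)=0,\qquad\Phi^{(p)}(\sigma_2)=\sigma_1,\]
where $\Phi^{(p)}$ has its coefficients raised to the $p$-th power. The
derivative of $\Phi^{(p)}$ at $\sigma_2$ is a unit times $z^p$. So the
different exponent of the top extension is $p^2(p-1)$.

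That extension is defined by $f$, which has a pole of order $(p-1)b$ in
$\sigma_1$. So the exponent also equals $(p-1)((p-1)b+1)$, and $b=p+1$. This
is even, and the involution of the double cover sends $z$ to $-z+\cdots$.
Hence the trace of $f$ has a pole of order $(p+1)/2$ at $s=0$. This order is
prime to $p$, so $\Pi$ maps onto $\Z/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The complement of $U$ is negligible as $q\to\infty$. By
Proposition~\ref{prop:full}, the arithmetic and geometric monodromy groups
coincide. Applying the Lang--Weil estimate to their finite quotients, we see
that the Frobenius classes of the points of $U(\F_q)$ become
equidistributed in $\Aff\wr\,\mathfrak S_N$.

Let $a\in U(\F_q)$ have Frobenius $\phi$, and let $t_i$ lie in a cycle of
length $\ell$. By Lemma~\ref{lemma:monodromy} and
Proposition~\ref{prop:general}, $t_i\in T(P_a)$ if and only if $\phi^\ell$
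has a fixed point in $Y_i$. The boundary of this condition has Haar measure
zero, so we may compute with a Haar random $\phi$.

The permutation underlying $\phi$ is uniform. Given that permutation, the
elements $\phi^\ell\in\Aff$ attached to its cycles are independent and Haar
distributed. Each has a fixed point with probability
\[\int_{\Z_p^\times}|u-1|_p\,du=\frac{p-2}{p-1}+\sum_{i\ge1}p^{-2i}=\theta,\]
where $du$ is the Haar probability measure. By the cycle index formula for
$\mathfrak S_N$, the probability that $|T(P_a)|=m$ is the coefficient of
$y^mx^N$ in
\[\exp\Bigl(\sum_{\ell\ge1}\frac{x^\ell}{\ell}\bigl(\theta y^\ell+1-\theta\bigr)\Bigr)
=(1-xy)^{-\theta}(1-x)^{\theta-1}.\]
This coefficient is the product of binomial coefficients in the theorem.
\end{proof}

\end{document}
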